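\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calE}{{\mathcal E}}

\begin{document}

\title{A degree count for moduli spaces of Hecke modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Boozer used a classification of the Hecke modifications of rank 2
bundles on an elliptic curve $X$ to show that his moduli space
$\calP_M(X,m,n)$ is canonically an open submanifold of the moduli space
$M^s(X,m+n)$ of stable parabolic bundles.
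We prove this theorem by computing the degree of one subsheaf.
No classification is involved, and the argument applies to every curve,
so it also proves Boozer's conjecture that the embedding exists in
arbitrary genus.
With the same computation and the Riemann--Roch theorem we recover his
descriptions of $\calP_M^{tot}(X,1,n)$ and of $\calP_M(X,1,n)$ for
$n=0,1,2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Symplectic Khovanov homology is an invariant of links in $S^3$, defined
by Seidel and Smith as the Floer homology of two Lagrangians in an
affine variety \cite{Seidel-Smith}.
Kamnitzer identified this variety with a space of Hecke modifications of
the trivial rank 2 bundle on $\CP^1$ \cite{Kamnitzer}.
With a view to links in lens spaces, Boozer \cite{Boozer} generalized
Kamnitzer's space to a complex manifold $\calP_M(C,m,n)$ attached to a
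curve $C$ with distinct points $q_1,\dots,q_m,p_1,\dots,p_n$.

Consider a rank 2 bundle $E$ on $C$ with trivial determinant, together
with a line in its fiber over each of these points.
Requiring that the lines at the $q_j$ make $E$ a stable parabolic bundle
gives a moduli space $\calP_M^{tot}(C,m,n)$.
Requiring in addition that the Hecke modification of $E$ along the lines
at the $p_i$ be semistable gives the open subset $\calP_M(C,m,n)$.
The main theorem of \cite{Boozer} is the case of an elliptic curve in
the following statement:

\begin{theorem}
\label{theorem:intro-embedding}
For a curve $C$ of any genus and all $m,n \geq 0$, regarding all $m+n$
lines as parabolic data defines a canonical open embedding
$\calP_M(C,m,n) \rightarrow M^s(C,m+n)$.
\end{theorem}

Here $M^s(C,k)$ parameterizes rank 2 parabolic bundles on $C$ that have
trivial determinant, have $k$ marked points, and are stable for small
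weight.
In the numbering of the arXiv version of \cite{Boozer}, genus 0 is
Theorem 1.4, genus 1 is Theorem 1.8, and the general case is
Conjecture 1.10.

Boozer's proof for elliptic curves begins with Atiyah's classification
of vector bundles \cite{Atiyah}.
In seven theorems he determines every Hecke modification of every rank 2
bundle, and from this list he reads off how one modification changes the
instability degree.
He then constructs explicit chains of modifications for each of three
types of semistable bundle.
The outcome is a bound: for a point of $\calP_M(C,m,n)$, a degree 0 line
subbundle $L \subset E$ contains at most half of the lines at the $p_i$.
Rational curves are treated with a separate list.
The survey \cite[Section 4]{AKM} gives an account of this explicit
approach.

We obtain the bound directly.
If $L$ contains $b$ of these lines, then the sections of $L$ that vanish
at the other $n-b$ points form a subsheaf of the modified bundle, of
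degree $b-n$.
The modified bundle is semistable of slope $-n/2$, so $b \leq n/2$.
These two sentences replace the classification, the lists, and the
chains of modifications.
We finish as Boozer does, by adding this bound to the one for the lines
at the $q_j$.

The effect of a Hecke modification on a line subbundle is classical, and
we claim no novelty for it.
It is recorded in \cite[Section 2.2]{Vargas}, and it underlies the rule
by which Hecke modifications shift parabolic weights
\cite[Section 5]{Boden-Yokogawa}.
Our contribution is the observation that it suffices for
Theorem \ref{theorem:intro-embedding}.
We know of no earlier proof of that theorem in genus greater than 1.

Boozer uses his list for two further theorems about an elliptic curve
$X$ \cite[Theorems 1.6 and 1.7]{Boozer}.
They play no part in Theorem \ref{theorem:intro-embedding}, but we show
that they too can be proved without the list:

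\begin{theorem}
\label{theorem:intro-total}
Boozer's map $h:\calP_M^{tot}(X,1,n) \rightarrow (M^{ss}(X))^{n+1}$ is
an isomorphism.
\end{theorem}

\begin{theorem}
\label{theorem:intro-examples}
The map $h$ identifies $\calP_M(X,1,0)$ with $\CP^1$, and for $n=1,2$ it
identifies $\calP_M(X,1,n)$ with the complement of an embedded copy of
$X$ in $(\CP^1)^{n+1}$.
\end{theorem}

Here $M^{ss}(X) \cong \CP^1$ parameterizes $S$-equivalence classes of
semistable rank 2 bundles with trivial determinant; the map $h$ and the
embedded curves are written out in Section \ref{sec:elliptic}.
Both proofs pass to the stable bundle of odd degree on $X$, a device
that we take from Fern\'andez Vargas \cite[Section 4]{Vargas} and
Boozer \cite[Section 5.3]{Boozer}; see also
\cite[Proposition 2.1]{FLM}.
The simplification is a single formula for $h$, equation
(\ref{eqn:h}), which makes no distinction between split and nonsplit
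bundles.

Sections \ref{sec:terminology} and \ref{sec:hecke} contain the
definitions and the degree count.
In Section \ref{sec:embedding} we prove
Theorem \ref{theorem:intro-embedding}.
In Section \ref{sec:elliptic} we prove
Theorems \ref{theorem:intro-total} and \ref{theorem:intro-examples}.
In Section \ref{sec:applications} we comment on the larger weights that
arise in topology.
Appendix \ref{sec:background} states the standard facts that we quote.
No result of \cite{Boozer} is assumed.

\section{Terminology}
\label{sec:terminology}

Curves are smooth, connected, and projective over $\mathbb{C}$, and $g$
denotes the genus of the curve $C$.
We identify a vector bundle $E$ with its sheaf of sections and write
$E_x$ for its fiber at $x$.
A line subbundle $L \subset E$ \emph{contains} a line
$\ell_x \in \PP(E_x)$ if $L_x = \ell_x$.
A nonzero map from a line bundle $N$ to $E$, with zero divisor $Z$,
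extends to a line subbundle $N(Z) \subset E$.
A rank 2 bundle $F$ is \emph{semistable} if
$\deg N \leq \frac{1}{2}\deg F$ for all rank 1 subsheaves $N \subset F$,
and \emph{stable} if the inequality is always strict.

\begin{definition}
A \emph{parabolic bundle} $(E,\ell_{x_1},\dots,\ell_{x_k})$ is a rank 2
bundle $E$ with trivial determinant, together with lines
$\ell_{x_i} \in \PP(E_{x_i})$ at $k$ distinct points.
It is \emph{stable for the weight} $\mu \in (0,1/2)$ if every line
subbundle $L \subset E$ satisfies
\begin{equation}
  \label{eqn:stable}
  \deg L + \mu\,(2c - k) < 0,
\end{equation}
where $c$ is the number of lines $\ell_{x_i}$ that $L$ contains.
\end{definition}

As in \cite{Boozer}, the weight is taken to be small, except in
Section \ref{sec:applications}.
Once $\mu k < 1$, the second term of (\ref{eqn:stable}) has absolute
value less than 1 and matters only when $\deg L = 0$.
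Stability then reads:
\begin{itemize}
\item[(S)]
  No line subbundle of $E$ has positive degree, and each line subbundle
  of degree 0 contains fewer than $k/2$ of the lines.
\end{itemize}

\section{Hecke modifications and parabolic bundles}
\label{sec:hecke}

\subsection{The Hecke transform}

\begin{definition}
Let $E$ be a rank 2 bundle with lines $\ell_{p_1},\dots,\ell_{p_n}$ at
distinct points.
Its \emph{Hecke transform} $H(E,\ell_{p_1},\dots,\ell_{p_n})$ is the
sheaf of sections $s$ of $E$ such that $s(p_i) \in \ell_{p_i}$ for each
$p_i$ in the domain of $s$.
\end{definition}

If $z$ is a coordinate centered at $p_i$ and $u,v$ is a local frame of
$E$ with $u(p_i) \in \ell_{p_i}$, then $u,zv$ is a local frame of the
Hecke transform.
So the transform is a rank 2 bundle with determinant
$(\det E)(-p_1-\dots-p_n)$.
The same frames show that the transforms of a family of bundles with
lines form a family of bundles.

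\begin{lemma}
\label{lemma:degree}
Suppose that $\deg E = 0$.
For a line subbundle $L \subset E$, let $b(L)$ be the number of lines
$\ell_{p_i}$ that it contains.
Then $F = H(E,\ell_{p_1},\dots,\ell_{p_n})$ is semistable if and only if
\begin{equation}
  \label{eqn:degree}
  \deg L + b(L) \leq n/2
  \qquad \text{for every line subbundle $L \subset E$.}
\end{equation}
\end{lemma}

\begin{proof}
A section of $L$ lies in $F$ exactly when it vanishes at the $n-b(L)$
points $p_i$ where $L_{p_i} \neq \ell_{p_i}$.
Hence $\deg(L \cap F) = \deg L + b(L) - n$, and (\ref{eqn:degree}) says
that $\deg(L \cap F) \leq -n/2 = \frac{1}{2}\deg F$.
This is necessary for semistability, and it is sufficient because every
rank 1 subsheaf of $F$ lies in some $L$.
\end{proof}

\subsection{Moduli spaces of marked parabolic bundles}
\label{sec:marked}

\begin{definition}[Boozer {\cite[Section 3.3]{Boozer}}]
Fix distinct points $q_1,\dots,q_m,p_1,\dots,p_n$ of $C$.
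The space $\calP_M^{tot}(C,m,n)$ consists of the isomorphism classes of
parabolic bundles
\[
  (E,\ell_{q_1},\dots,\ell_{q_m},\ell_{p_1},\dots,\ell_{p_n})
\]
for which $(E,\ell_{q_1},\dots,\ell_{q_m})$ is stable.
The subset on which $H(E,\ell_{p_1},\dots,\ell_{p_n})$ is semistable is
denoted $\calP_M(C,m,n)$.
The $\ell_{q_j}$ are called \emph{marking lines} and the $\ell_{p_i}$
are called \emph{Hecke lines}.
\end{definition}

We recall how the complex structure is defined.
A stable parabolic bundle has only scalar automorphisms, so the fiber of
the forgetful map $\calP_M^{tot}(C,m,n) \rightarrow M^s(C,m)$ over
$[E,\ell_{q_1},\dots,\ell_{q_m}]$ is $\prod_i \PP(E_{p_i})$.
Locally on $M^s(C,m)$ there is a universal family $\calE$
(Theorem \ref{theorem:moduli}), and $\calP_M^{tot}(C,m,n)$ is given the
complex structure of the fiber product of the $\CP^1$-bundles
$\PP(\calE_{p_1}),\dots,\PP(\calE_{p_n})$.
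Thus, if it is nonempty, it is a manifold of pure dimension
$(3g-3+m)+n$, and it locally carries a tautological family of bundles
with $m+n$ lines.
Theorem \ref{theorem:open}, applied to the Hecke transform of this
family, shows that $\calP_M(C,m,n)$ is an open subset.

\section{Curves of arbitrary genus}
\label{sec:embedding}

We can now prove Theorem \ref{theorem:intro-embedding}:

\begin{theorem}
\label{theorem:embedding}
Every parabolic bundle representing a point of $\calP_M(C,m,n)$ is
stable, and the resulting inclusion
$\calP_M(C,m,n) \rightarrow M^s(C,m+n)$ is an open embedding of complex
manifolds.
\end{theorem}

\begin{proof}
Take a point
$[E,\ell_{q_1},\dots,\ell_{q_m},\ell_{p_1},\dots,\ell_{p_n}]$ of
$\calP_M(C,m,n)$.
By condition (S) for the marking lines, $E$ has no line subbundle of
positive degree, and a line subbundle $L$ of degree 0 contains fewer
than $m/2$ marking lines.
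By Lemma \ref{lemma:degree}, $L$ contains at most $n/2$ Hecke lines.
So $L$ contains fewer than $(m+n)/2$ lines altogether, and (S) holds for
the $m+n$ lines.

The resulting map is injective, since the points of both spaces are
isomorphism classes of the same objects.
It is holomorphic, since locally it is the classifying map of the
tautological family.
Both manifolds have dimension $3g-3+m+n$, and an injective holomorphic
map between manifolds of equal dimension is an open embedding
(Theorem \ref{theorem:injective}).
\end{proof}

\section{Elliptic curves}
\label{sec:elliptic}

In this section $X$ is an elliptic curve, $m=1$, and $q=q_1$.

\subsection{Vector bundles on elliptic curves}

Let $\pi:\Jac(X) \rightarrow M^{ss}(X)$ be the double cover
$L \mapsto [L \oplus L^{-1}]$ of Theorem \ref{theorem:tu}.
We need two well-known lemmas, the second of which is due to Atiyah
\cite{Atiyah}, and we include their proofs.
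For a line bundle $N$ and a rank 2 bundle $V$ on $X$, the Riemann--Roch
theorem and Serre duality give
\begin{equation}
  \label{eqn:rr}
  \dim \Hom(N,V) - \dim \Hom(V,N) = \deg V - 2\deg N.
\end{equation}

\begin{lemma}
\label{lemma:even}
Let $V$ be semistable of rank 2 with trivial determinant, and let
$L \in \Jac(X)$.
Then $[V] = \pi(L)$ if and only if $\Hom(L,V) \neq 0$.
\end{lemma}

\begin{proof}
By semistability a nonzero map $L \rightarrow V$ has no zeros, so its
cokernel is $L^{-1}$ and $[V] = \pi(L)$.
Conversely, if $[V] = \pi(L)$ then $L$ is a subbundle or a quotient of
$V$, and $\dim \Hom(L,V) = \dim \Hom(V,L)$ by (\ref{eqn:rr}).
\end{proof}

\begin{lemma}
\label{lemma:odd}
Up to isomorphism there is exactly one stable rank 2 bundle $G$ with
determinant $\calO(-q)$.
Each line bundle $N$ of degree $-1$ has a nonzero map to $G$, unique up
to a scalar, and this map makes $N$ a subbundle.
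\end{lemma}

\begin{proof}
Let $G$ be any such bundle.
Stability gives $\Hom(G,N) = 0$, so $\dim \Hom(N,G) = 1$ by
(\ref{eqn:rr}), and stability also prevents a nonzero map
$N \rightarrow G$ from having zeros.
Taking $N = \calO(-q)$ exhibits $G$ as a nonsplit extension
$0 \rightarrow \calO(-q) \rightarrow G \rightarrow \calO \rightarrow 0$.
As $H^1(\calO(-q))$ is one-dimensional, exactly one bundle arises in
this way.
That bundle is stable, because a line subbundle of nonnegative degree
would map isomorphically to $\calO$ and split the extension.
\end{proof}

In particular, a line bundle $N$ of degree $-1$ determines a line
$N_x \in \PP(G_x)$ at every point $x \in X$.

\subsection{Moduli space $\calP_M^{tot}(X,1,n)$}

For $i=1,\dots,n$ choose $e_i \in X$ with
$\calO(2e_i) \cong \calO(q+p_i)$.
Boozer's map $h = (h_0,\dots,h_n)$ sends
$[E,\ell_q,\ell_{p_1},\dots,\ell_{p_n}]$ to the point with coordinates
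\[
  h_0 = [E], \qquad
  h_i = [H(E,\ell_q,\ell_{p_i})(e_i)] \quad (i=1,\dots,n).
\]
To treat all the coordinates alike, we put $p_0 = e_0 = q$.

\begin{theorem}
\label{theorem:total}
The map $h:\calP_M^{tot}(X,1,n) \rightarrow (M^{ss}(X))^{n+1}$ is well
defined and is an isomorphism.
\end{theorem}

\begin{proof}
Given a rank 2 bundle $E$ and a line $\ell_q$, take local frames $u,v$
of $E$ and $u,zv$ of $H(E,\ell_q)$ as in Section \ref{sec:hecke}.
Let $\lambda_0$ be the line spanned by $zv$ in the fiber of
$H(E,\ell_q)$ at $q$.
Performing the operation $(E,\ell_q) \mapsto (H(E,\ell_q),\lambda_0)$
twice gives the frame $zu,zv$ and the line spanned by $zu$; that is, it
tensors $(E,\ell_q)$ with $\calO(-q)$.
So the operation is a bijection on isomorphism classes.

For a single line, conditions (S) and (\ref{eqn:degree}) coincide, and a
semistable rank 2 bundle of odd degree is stable.
Hence $(E,\ell_q)$ is a stable parabolic bundle if and only if
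$H(E,\ell_q) \cong G$.
In that case $E$ and $G$ agree away from $q$, so each $\ell_{p_i}$ is a
line $\lambda_i \in \PP(G_{p_i})$.
Since the stable bundle $G$ has only scalar automorphisms, we obtain a
bijection
\[
  (\lambda_0,\dots,\lambda_n):\calP_M^{tot}(X,1,n) \rightarrow
  \PP(G_{p_0}) \times \dots \times \PP(G_{p_n}).
\]
As $H(G,\lambda_0) = E(-q)$, we have $h_i = [H(G,\lambda_i)(e_i)]$ for
all $i=0,\dots,n$.

The bundle $H(G,\lambda_i)$ has determinant $\calO(-2e_i)$.
It is semistable, since its rank 1 subsheaves lie in $G$ and so have
degree at most $-1$.
Thus $h$ is well defined, and it is holomorphic because Hecke transforms
can be taken in families.
By Lemma \ref{lemma:even}, $h_i = \pi(L)$ if and only if the map
$L(-e_i) \rightarrow G$ of Lemma \ref{lemma:odd} factors through
$H(G,\lambda_i)$.
In other words,
\begin{equation}
  \label{eqn:h}
  h_i = \pi(L) \iff \lambda_i = L(-e_i)_{p_i}.
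\end{equation}
Since $\pi$ is surjective, each value of $h_i$ in $M^{ss}(X)$ is
attained by exactly one $\lambda_i$.
So $h$ is a holomorphic bijection between manifolds of dimension $n+1$,
and Theorem \ref{theorem:injective} applies.
\end{proof}

\subsection{Examples}

For $n=0$ the Hecke transform is $E$ itself, which is semistable by (S).
Theorem \ref{theorem:total} therefore gives
$\calP_M(X,1,0) \cong M^{ss}(X) \cong \CP^1$.
For $n \geq 1$, define $f_n:\Jac(X) \rightarrow (M^{ss}(X))^{n+1}$ by
\[
  f_n(L) =
  \bigl(\pi(L),\,\pi(L(e_1-q)),\,\dots,\,\pi(L(e_n-q))\bigr).
\]
Since $\calO(e_i-q) \cong \calO(p_i-e_i)$, the maps $f_1$ and $f_2$ are
the ones called $g$ and $f$ in \cite[Section 5.5]{Boozer}.
As $\Jac(X) \cong X$, the next result completes the proof of
Theorem \ref{theorem:intro-examples}:

\begin{theorem}
For $n=1,2$, the map $f_n$ is a holomorphic embedding whose image is the
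complement of $h(\calP_M(X,1,n))$.
\end{theorem}

\begin{proof}
Take a point of $\calP_M^{tot}(X,1,n)$.
Every line subbundle $L \subset E$ has $\deg L \leq 0$ and
$b(L) \leq n$, so for $n=1,2$ it violates (\ref{eqn:degree}) exactly
when $\deg L = 0$ and $b(L) = n$.
Thus the point lies outside $\calP_M(X,1,n)$ if and only if some
$L \in \Jac(X)$ is a subbundle of $E$ containing all the Hecke lines.

By (\ref{eqn:h}), the point is sent by $h$ to $f_n(L)$ if and only if
$L(-q) \subset G$ contains $\lambda_0,\dots,\lambda_n$.
It contains $\lambda_0$ if and only if $L(-q)$ has a nonzero map to
$H(G,\lambda_0) = E(-q)$, that is, if and only if $L$ is a subbundle of
$E$.
The two subbundles then agree away from $q$, so $L(-q)$ contains
$\lambda_1,\dots,\lambda_n$ if and only if $L$ contains all the Hecke
lines.
This identifies the image of $f_n$.

The first coordinate of $f_n$ is the quotient by the involution
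$L \mapsto L^{-1}$, and the second is the quotient by the involution
$L \mapsto L^{-1}(q-p_1)$.
Because $p_1 \neq q$, these involutions agree at no point of $\Jac(X)$.
So no two distinct points are identified by both coordinates, and no
point is a ramification point of both.
Hence $f_n$ is an injective immersion of a compact curve.
\end{proof}

\section{Remarks on applications to topology}
\label{sec:applications}

The interest of the embedding in \cite[Section 6]{Boozer} lies in a
possible comparison with symplectic instanton homology.
That theory uses traceless character varieties, which correspond to the
weight $\mu = 1/4$ rather than to a small weight.
The degree count shows how far the weight on the target can be raised.
Write $M^s_\mu(C,k)$ for the moduli space with weight $\mu$, and leave
the definition of $\calP_M(C,m,n)$ unchanged.

\begin{theorem}
\label{theorem:weight}
Theorem \ref{theorem:embedding} holds with target $M^s_\mu(C,m+n)$ for
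every rational $\mu$ with $0 < \mu < 1/(m+2)$.
\end{theorem}

\begin{proof}
The only new point is to check (\ref{eqn:stable}) for a line subbundle
$L$ of degree $-d \leq -1$.
If $L$ contains $c$ of the $m+n$ lines, then
$c \leq m + n/2 + d$ by (\ref{eqn:degree}).
So $\mu(2c-m-n) \leq \mu(m+2d) \leq \mu(m+2)d < d$.
\end{proof}

In particular, $\calP_M(C,1,n)$ is an open submanifold of
$M^s_{1/4}(C,n+1)$ for every $n$.
With three marking lines, stability can fail at $\mu = 1/4$:

\begin{example}
Let $E = \calO \oplus \calO$ on $\CP^1$, let $m=3$ and $n=2$, and take
all five lines to be fibers of the tautological subbundle
$\calO(-1) \subset E$.
A degree 0 line subbundle is constant and contains at most one of them,
so (S) and Lemma \ref{lemma:degree} show that we have a point of
$\calP_M(\CP^1,3,2)$.
But $\calO(-1)$ violates (\ref{eqn:stable}) whenever $\mu \geq 1/5$.
\end{example}

\appendix

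\section{Standard facts}
\label{sec:background}

We collect the general results quoted above.
The first two are already needed to define $\calP_M(C,m,n)$ as a
manifold, and the last is used only in Section \ref{sec:elliptic}.

\begin{theorem}[\cite{Mehta-Seshadri,Bhosle,Maruyama-Yokogawa}]
\label{theorem:moduli}
For rational $\mu \in (0,1/2)$, the isomorphism classes of stable
parabolic bundles with $k$ given marked points form a smooth variety
$M^s_\mu(C,k)$, which is empty or of pure dimension $3g-3+k$.
Every family of such bundles induces a morphism from its base to
$M^s_\mu(C,k)$.
Such bundles have only scalar automorphisms, and locally on
$M^s_\mu(C,k)$ there is a universal family, unique up to tensoring with
a line bundle from the base.
\end{theorem}

``Locally'' refers to the \'etale topology.
This suffices for checking that sets are open and maps are holomorphic,
since \'etale maps are local biholomorphisms.
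For $k>0$ the universal family in fact exists globally; see
\cite[Section 3]{Boden-Yokogawa}.
In every genus the dimension is that of $H^1$ of the bundle of
trace-free endomorphisms preserving the lines, which has rank 3, degree
$-k$, and no nonzero sections.

\begin{theorem}[\cite{Maruyama}]
\label{theorem:open}
In a family of vector bundles on $C$, the semistable members form an
open subset of the base.
\end{theorem}

\begin{theorem}[{\cite[Chapter 0, Section 2]{Griffiths-Harris}}]
\label{theorem:injective}
An injective holomorphic map between complex manifolds of the same pure
dimension is a biholomorphism onto an open subset.
\end{theorem}

\begin{theorem}[\cite{Tu}]
\label{theorem:tu}
For an elliptic curve $X$, the map $\pi:L \mapsto [L \oplus L^{-1}]$
identifies the coarse moduli space $M^{ss}(X)$ with the quotient of
$\Jac(X)$ by $L \mapsto L^{-1}$, which is isomorphic to $\CP^1$.
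\end{theorem}

Here $[V]$ is the $S$-equivalence class of $V$, so $[V] = \pi(L)$ means
that $V$ is an extension of one of $L$, $L^{-1}$ by the other.

\end{document}
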